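\documentclass{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem~\ref{thmReg}}
\newtheorem*{CorA}{Corollary~\ref{corReg}}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\reg}{Reg}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\Ho}{\mathcal H^{[1]}}
\newcommand{\PG}{\mathbb P(G)}
\newcommand{\Ov}{\mathcal O_v}
\newcommand{\mv}{\mathfrak m_v}
\newcommand{\Mv}{\widetilde M_v}

\begin{document}

\title[Detecting projectivity one parameter at a time]{Detecting projectivity in
sheaves over support varieties, one parameter at a time}
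\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be an infinitesimal group scheme and $M$ a finite dimensional $G$-module.
Stark proved that the sheaf $\Ho(M)$ has the same support as $M$ on the regular
locus of the projective support variety $\PG$.  In particular, it detects
projectivity when $\PG$ is regular.  We prove this theorem by applying one
elementary lemma on nilpotent operators to each member of a regular system of
parameters.  No resolutions, filtrations, or criteria for local freeness are
needed.  We also give short proofs that the kernel of $\Ho$ is thick and that
regularity cannot be omitted.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Suslin, Friedlander, and Bendel~\cite{sfb1, sfb2} showed that the projectivity of a
module $M$ for an infinitesimal group scheme $G$ is decided by a family of
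$p$-nilpotent operators, indexed by the points of a projective scheme $\PG$.  The
points at which the operator has a Jordan block of size less than $p$ form the
support $\PG_M$.  Friedlander and Pevtsova~\cite{fp} assembled this family into one
map of sheaves $\Theta_M$.  Following a construction of Duflo and
Serganova~\cite{ds} for Lie superalgebras, they considered the sheaf
\[\Ho(M) = \frac{\ker\Theta_M}{\im\Theta_M^{p-1}}\]
and showed that its support lies in $\PG_M$.  The opposite inclusion is more
delicate, because kernels and images do not commute with passage from a stalk to a
fiber.  Stark~\cite{stark} showed that it can fail, but that it holds on the regular
locus $\reg\PG$.  The purpose of this note is to give a simpler proof of that
result.

In Section~\ref{secOp} we recall the operator $\Theta_M$ and describe it on stalks.
In Section~\ref{secAcyc} we regard the stalk $\Mv = \Ov \otimes_k M$ as a module
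over $k[t]/t^p$, usually of infinite dimension, and we call such a module $N$
\emph{acyclic} if $\ker t = t^{p-1}N$.  The only lemma we need says that a quotient
of an acyclic module by an acyclic submodule is acyclic.

Stark's results~\cite[4.8--4.10]{stark} are proved in Section~\ref{secHo}:

\begin{ThmA}
Every regular point of $\PG$ that lies in $\PG_M$ lies in $\supp\Ho(M)$.
\end{ThmA}

\begin{CorA}
Suppose $\PG$ is regular.  Then $\supp\Ho(M) = \PG_M$, and $\Ho(M)$ vanishes exactly
when $M$ is projective.
\end{CorA}

The idea is that a nonzerodivisor $x$ on $N$ makes $xN$ a copy of $N$, so that
$N/xN$ is acyclic whenever $N$ is.  At a regular point, finitely many such steps
lead from the stalk to the fiber.

The only earlier proof we know is Stark's.  It uses a periodic resolution, and the
finite global dimension of a regular local ring, to show that $\ker\Theta_M$ is free
at $v$.  For square-zero operators this argument also appears in Avramov, Buchweitz,
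and Iyengar~\cite[1.6]{abi}.  To construct the resolution, and then to recover the
Jordan type from the kernel, Stark uses filtrations by the sheaves $\mathscr F_i(M)$
of Benson and Pevtsova~\cite{bp} and criteria relating constant rank to local
freeness~\cite[3.2, 3.8, 4.3--4.5]{stark}.  The proof below uses none of these.  Its
one input from commutative algebra is that the maximal ideal of a regular local ring
is generated by a regular sequence.

We claim no novelty for the two lemmas on acyclic modules in this note.  They follow
from the homology theory of operators with $d^N = 0$, for which see
Dubois-Violette~\cite{dv}; we prove them directly.  Reduction modulo a nonzerodivisor
is also a classical device, used for instance in the Nakayama--Rim theory of
cohomologically trivial modules~\cite[Chapter IX]{serre}.  Our contribution is the
observation that this device suffices for Stark's theorem.

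We end Section~\ref{secHo} with two complements, which play no part in the main
proof.  We recover Stark's theorem that the kernel of $\Ho$ is a thick subcategory,
and we verify by hand a family of counterexamples at singular points.

\section{The Global Operator and its Stalks} \label{secOp}

In this section we set up notation, which agrees with that of Stark~\cite{stark}.
Throughout, $k$ is an algebraically closed field of characteristic $p > 0$, the group
scheme $G$ is infinitesimal of height $r$ over $k$, and $q = p^{r-1}$.  All
$G$-modules are finite dimensional.

Let $V(G)$ be the affine scheme of $1$-parameter subgroups $\mathbb G_{a(r)} \to G$,
and let $S$ be its coordinate ring modulo nilpotents.  This is a graded $k$-algebra
with finitely many homogeneous generators, whose degrees divide
$q$~\cite[1.5, 1.12]{sfb1}.  Put $\PG = \proj S$.  We write $\Ov$, $\mv$, and $k(v)$
for the local ring, maximal ideal, and residue field at a point $v \in \PG$, which
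need not be closed.

The group algebra of $\mathbb G_{a(r)}$ is $k[u_1, \ldots, u_r]/(u_1^p, \ldots,
u_r^p)$.  The universal $1$-parameter subgroup carries $u_r$ to an element
$\Theta_G \in S \otimes_k kG$.  It satisfies $\Theta_G^p = 0$ and is homogeneous of
degree $q$~\cite[2.11]{fp}.

\begin{Def}
For a $G$-module $M$ let $\widetilde M = \mathcal O_{\PG} \otimes_k M$.  The
\emph{global operator} $\Theta_M\colon \widetilde M \to \widetilde M(q)$ is
multiplication by $\Theta_G$, and
\[\Ho(M) = \frac{\ker\bigl(\Theta_M\colon \widetilde M \to \widetilde M(q)\bigr)}
{\im\bigl(\Theta_M^{p-1}\colon \widetilde M((1-p)q) \to \widetilde M\bigr)}.\]
\end{Def}

Fix $v \in \PG$.  Some generator of $S$ does not vanish at $v$, and a suitable power
$f$ of it has degree $q$.  Near $v$ the section $f^j$ trivializes
$\mathcal O_{\PG}(jq)$ for every $j \in \mathbb Z$.  In these trivializations
$\Theta_M$ acts on the stalk $\Mv = \Ov \otimes_k M$ as the element
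\[t = \Theta_G/f \in \Ov \otimes_k kG.\]
The operator $t$ is $\Ov$-linear and $t^p = 0$.  Another choice of $f$ only
multiplies it by a unit of $\Ov$.  Since taking stalks is exact,
\begin{equation} \label{eqStalk}
\Ho(M)_v = \ker\bigl(t\colon \Mv \to \Mv\bigr)\big/\,t^{p-1}\Mv.
\end{equation}

\begin{Def}
The \emph{support} $\PG_M$ consists of the points $v$ at which the operator induced
by $t$ on the fiber $\Mv/\mv\Mv = k(v) \otimes_k M$ has a Jordan block of size less
than $p$.
\end{Def}

The following theorem links supports to projectivity.  As in Stark's paper, it is
needed for the statements about projective modules but not for
Theorem~\ref{thmReg}.

\begin{Thm}[Suslin, Friedlander, and Bendel {\cite[7.6]{sfb2}}] \label{thmSFB}
A $G$-module $M$ is projective precisely when $\PG_M$ is empty.
\end{Thm}

\section{Acyclic Modules} \label{secAcyc}

We now express both supports through a single condition, imposed on the stalk in one
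case and on the fiber in the other.

\begin{Def}
A $k[t]/t^p$-module $N$, of any dimension, is \emph{acyclic} if every element of $N$
killed by $t$ belongs to $t^{p-1}N$.
\end{Def}

For a $p$-nilpotent operator $t$ on a finite dimensional vector space, each Jordan
block contributes one dimension to $\ker t$, and only the blocks of size $p$
contribute to $\im t^{p-1}$.  So acyclicity means that all blocks have size $p$.
Together with \eqref{eqStalk} this gives
\begin{align}
v \notin \supp\Ho(M) &\iff \Mv \text{ is acyclic}, \label{eqH} \\
v \notin \PG_M &\iff \Mv/\mv\Mv \text{ is acyclic}. \label{eqP}
\end{align}

\begin{Lem} \label{lemQuot}
If $L \subseteq N$ are acyclic $k[t]/t^p$-modules then $N/L$ is acyclic.
\end{Lem}
\begin{proof}
Take a coset in $N/L$ that is killed by $t$.  Choose a representative $m$ and an
integer $j \geq 0$ such that $t^{j+1}m = 0$, with $j$ as small as possible; note that
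$j \leq p-1$.  If $j \geq 1$ then $t^jm$ lies in $L$ and is killed by $t$, so
$t^jm = t^{p-1}z$ for some $z \in L$.  But then $m - t^{p-1-j}z$ is a representative
killed by $t^j$, contrary to the choice of $j$.  Hence $tm = 0$, and so
$m \in t^{p-1}N$.
\end{proof}

\section{The Support of \texorpdfstring{$\Ho(M)$}{H[1](M)}} \label{secHo}

In this section we compare the two supports.  We begin with the main theorem.

\begin{Thm}[{Stark \cite[4.8]{stark}}] \label{thmReg}
Every regular point of $\PG$ that lies in $\PG_M$ lies in $\supp\Ho(M)$.
\end{Thm}
\begin{proof}
Let $v$ be a regular point outside $\supp\Ho(M)$.  The ideal $\mv$ is generated by a
regular sequence $x_1, \ldots, x_d$~\cite[14.2, 14.3]{matsumura}.  Put
\[N_i = \Ov/(x_1, \ldots, x_i) \otimes_k M \qquad (0 \leq i \leq d).\]
By \eqref{eqH} the module $N_0 = \Mv$ is acyclic.  Suppose $N_{i-1}$ is acyclic.
Multiplication by $x_i$ is injective on $N_{i-1}$ and commutes with $t$, so
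$x_iN_{i-1} \simeq N_{i-1}$ is acyclic too.  By Lemma~\ref{lemQuot}, so is
$N_i = N_{i-1}/x_iN_{i-1}$.  Thus $N_d = \Mv/\mv\Mv$ is acyclic, and
$v \notin \PG_M$ by \eqref{eqP}.
\end{proof}

The other inclusion needs no regularity.  We include its proof for completeness.

\begin{Prop}[{Friedlander and Pevtsova \cite[5.25]{fp}}] \label{propEasy}
The support of $\Ho(M)$ is contained in $\PG_M$.
\end{Prop}
\begin{proof}
If $v \notin \PG_M$ then there are $e_1, \ldots, e_a \in \Mv$ such that the elements
$t^je_\ell$, for $0 \leq j < p$ and $1 \leq \ell \leq a$, map to a basis of the
fiber.  By Nakayama's lemma they generate the free $\Ov$-module $\Mv$.  Their number
is its rank, so they are a basis.  Hence $\Mv \simeq (\Ov[t]/t^p)^a$, which is
acyclic.
\end{proof}

\begin{Cor}[{Stark \cite[4.9, 4.10]{stark}}] \label{corReg}
Suppose $\PG$ is regular.  Then $\supp\Ho(M) = \PG_M$, and $\Ho(M)$ vanishes exactly
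when $M$ is projective.
\end{Cor}
\begin{proof}
Theorem~\ref{thmReg} and Proposition~\ref{propEasy} give the equality.  Now apply
Theorem~\ref{thmSFB}.
\end{proof}

This completes the proof of the main results.  For arbitrary $G$, Stark's description
of the kernel of $\Ho$ follows from Lemma~\ref{lemQuot} and its counterpart for
submodules.

\begin{Lem} \label{lemSub}
If $L \subseteq N$ are $k[t]/t^p$-modules with $N$ and $N/L$ acyclic then $L$ is
acyclic.
\end{Lem}
\begin{proof}
Let $m \in L$ be killed by $t$.  Choose $n \in N$ and $j \geq 0$ such that
$t^{p-1}n = m$ and $t^jn \in L$, with $j$ as small as possible; again $j \leq p-1$.
If $j \geq 1$ then acyclicity of $N/L$ gives $z \in N$ with
$t^{j-1}n - t^{p-1}z \in L$.  Replacing $n$ by $n - t^{p-j}z$ then preserves
$t^{p-1}n$ and lowers $j$, a contradiction.  Hence $n \in L$.
\end{proof}

\begin{Thm}[{Stark \cite[4.12]{stark}}]
The $G$-modules $M$ with $\Ho(M) = 0$ form a thick subcategory of the stable module
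category.
\end{Thm}
\begin{proof}
By \eqref{eqH}, these are the modules for which every $\Mv$ is acyclic.  This class
is closed under finite direct sums and summands.  It contains the projective modules,
which are also the injective ones, by Theorem~\ref{thmSFB} and
Proposition~\ref{propEasy}.  In particular it is closed under stable isomorphism.
Each functor $M \mapsto \Mv$ is exact, so Lemmas~\ref{lemQuot} and~\ref{lemSub} show
that the class is closed under cokernels of injections and kernels of surjections
between its members.  Now $\Omega M$ is the kernel of a projective cover,
$\Omega^{-1}M$ is the cokernel of an injective hull $M \to I$, and the cone of a map
$M \to M'$ is the cokernel of the injection $M \to M' \oplus I$.
\end{proof}

Stark found by computer that $\Ho$ vanishes on the standard representation of
$\mathfrak{sl}_3$ when $p = 3$, although this module is not
projective~\cite[4.13]{stark}.  The matrix factorization argument of
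Eisenbud~\cite{eisenbud} explains this for every odd prime.

\begin{Ex}
Let $p \geq 3$, let $G$ be the height $1$ group scheme with Lie algebra
$\mathfrak{sl}_p$, and let $M = k^p$.  Then $S$ is the coordinate ring of the variety
of nilpotent $p \times p$ matrices, and $\Theta_M$ is induced by the generic matrix
$X$.  A nilpotent matrix of rank $1$ has no Jordan block of size $p$, so $M$ is not
projective.

Write $\det(\lambda - X) = \lambda^p + c_1\lambda^{p-1} + \cdots + c_p$.  The
nilpotent matrices form an irreducible variety of codimension $p$ in
$\mathfrak{gl}_p$, so $c_1, \ldots, c_p$ is a regular sequence in
$k[\mathfrak{gl}_p]$.  The $c_i$ restrict to coordinates on the affine space of
companion matrices, so the complete intersection they define is smooth at the
nilpotent companion matrix.  It is therefore generically reduced, and hence reduced.
Thus $S = A/c_pA$, where $A = k[\mathfrak{gl}_p]/(c_1, \ldots, c_{p-1})$.

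Over $A$ the Cayley--Hamilton theorem reads $X^p = -c_p$.  Since $c_p$ is a
nonzerodivisor, $X$ is injective on $A \otimes_k M$.  If $m, n \in A \otimes_k M$
satisfy $Xm = c_pn$ then $X(m + X^{p-1}n) = 0$, and so $m = -X^{p-1}n$.  This says
that $\ker X = \im X^{p-1}$ on $S \otimes_k M$, whence $\Ho(M) = 0$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{abi}
L.~L. Avramov, R.-O. Buchweitz, and S.~Iyengar,
\emph{Class and rank of differential modules},
Invent. Math. \textbf{169} (2007), 1--35.

\bibitem{bp}
D.~J. Benson and J.~Pevtsova,
\emph{A realization theorem for modules of constant Jordan type and vector bundles},
Trans. Amer. Math. Soc. \textbf{364} (2012), 6459--6478.

\bibitem{dv}
M.~Dubois-Violette,
\emph{$d^N = 0$: generalized homology},
$K$-Theory \textbf{14} (1998), 371--404.

\bibitem{ds}
M.~Duflo and V.~Serganova,
\emph{On associated variety for Lie superalgebras},
arXiv:math/0507198.

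\bibitem{eisenbud}
D.~Eisenbud,
\emph{Homological algebra on a complete intersection, with an application to group
representations},
Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{fp}
E.~M. Friedlander and J.~Pevtsova,
\emph{Constructions for infinitesimal group schemes},
Trans. Amer. Math. Soc. \textbf{363} (2011), 6007--6061.

\bibitem{matsumura}
H.~Matsumura,
\emph{Commutative ring theory},
Cambridge University Press, 1986.

\bibitem{serre}
J.-P. Serre,
\emph{Local fields},
Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{stark}
J.~Stark,
\emph{Detecting projectivity in sheaves associated to representations of
infinitesimal groups},
arXiv:1309.1504 (2013).

\bibitem{sfb1}
A.~Suslin, E.~M. Friedlander, and C.~P. Bendel,
\emph{Infinitesimal $1$-parameter subgroups and cohomology},
J. Amer. Math. Soc. \textbf{10} (1997), 693--728.

\bibitem{sfb2}
A.~Suslin, E.~M. Friedlander, and C.~P. Bendel,
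\emph{Support varieties for infinitesimal group schemes},
J. Amer. Math. Soc. \textbf{10} (1997), 729--759.

\end{thebibliography}

\end{document}
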